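# THE VOLATILITY WINDOW OF RANDOM SYNCHRONOUS ASYMMETRIC NEURAL NETWORKS

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the range of threshold noise $\epsilon$ in which a random synchronous asymmetric neural network (RSANN) of $N$ neurons reaches many limit-cycles that involve many neurons. When excitation and inhibition are equally likely, we prove that there is a unique critical noise $\epsilon_2$. The volatility is of order $N$ for $0<\epsilon<\epsilon_2$ and stays bounded for $\epsilon>\epsilon_2$. The lower edge of this window lies at $\epsilon$ of order $1/N$. Unbalanced networks are covered under an explicit stability condition.

## 1 Introduction

In simulations, an RSANN with fixed thresholds settles into one of a few limit-cycles. Bohr, McGuire, Pershing & Rafelski (1997) redrew the thresholds between trials, with noise of relative strength $\epsilon$. For networks of up to 100 neurons they found a window $\epsilon_1<\epsilon<\epsilon_2$ of high **volatility**, in which the cycles reached are both numerous (**diversity**) and active (**eligibility**). They saw little dependence of $\epsilon_1$ on $N$, and conjectured that exponentially many cycles are accessible. McGuire *et al.* (2002) extended the simulations and asked how diversity and volatility scale with $N$. We answer that question here.

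The difficulty is that a limit-cycle may be reached only after a very long transient. Mean-field theory follows a random initial state for a short time, so it does not describe such a cycle. We therefore prove estimates that hold for all initial states at once.

In Section 2 we define the model and its sensitivity $\lambda(\epsilon)$. In Section 3 we compare arbitrary trajectories with the mean field, and show that a trajectory cannot linger near a fixed point unless almost all of its neurons stop changing. In Section 4.1 we deduce a dichotomy. If $\lambda<1$, every initial state freezes in $O(\ln N)$ steps, apart from $O(1)$ neurons. If $\lambda>1$, every limit-cycle either moves $O(1)$ neurons or has eligibility above a fixed constant. In Section 4.2 we show that the noise contributes diversity of order $N\epsilon$, which proves the conjecture. Our main result (Section 4.3) is that the volatility is of order $N$ when $\lambda>1$ and is bounded when $\lambda<1$. Sections 4.1 and 4.3 assume condition (H) below, which always holds for balanced networks.

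## 2 Random asymmetric neural networks with threshold noise

Neuron $i$ has $K\ge3$ input slots, filled by independent uniformly chosen neurons $j_{i1},\dots,j_{iK}$. The weights $w_{il}$ are independent. Each has modulus uniform on $(0,1]$ and is negative with probability $I\in(0,1)$. The wiring and weights form the *net* $w$.

The threshold of neuron $i$ is $\frac12(1+\beta_i)W_i$, where $W_i=\sum_lw_{il}$ and the $\beta_i$ are independent $N(0,\epsilon^2)$. Writing the firing states as $\pm1$, the dynamics is

$$x_{t+1}(i)=f_i\big(x_t(j_{i1}),\dots,x_t(j_{iK})\big),\qquad f_i(s)=\operatorname{sign}\Big(\sum_lw_{il}s_l-\beta_iW_i\Big).\tag1$$

We call $f_i$ the *rule* of neuron $i$. The rules and inputs of different neurons are independent.

A *trial* draws $\beta$ and an initial state, the latter from any law not depending on $w$ or $\beta$. Let $P(\Gamma)$ be the probability, for a given net, that a trial ends in the limit-cycle $\Gamma$. Let $A_i$ be the fraction of $\Gamma$ on which neuron $i$ fires. Eligibility, diversity and volatility are

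$$e(\Gamma)=-\frac1N\sum_iA_i\ln A_i,\qquad \mathcal D=-\sum_\Gamma P(\Gamma)\ln P(\Gamma),\qquad \mathcal V=-\sum_\Gamma e(\Gamma)P(\Gamma)\ln P(\Gamma).$$

These are the quantities of McGuire *et al.* (2002) in the limit of many trials, with cycles identified exactly. We keep $K$ and $I$ fixed and let $N\to\infty$. The letters $c,C$ denote positive constants independent of $N$, and "w.h.p." means with probability tending to one.

### 2.1 Sensitivity

Let $M(m)=\mathbb Ef(s)$, where $f$ is a random rule and the $s_l$ are independent with mean $m$. This is an odd polynomial. Our stability condition is

$$|M(m)|\le\kappa|m|\ \text{ on }[-1,1],\ \text{ for some }\kappa<1.\tag H$$

Let $a_n$ be the mean Fourier weight of $f$ at degree $n$, and put $\phi(q)=\sum_na_nq^n$. Two unbiased input patterns with correlation $q$ give outputs with correlation $\phi(q)$. Dictator rules $f(s)=\pm s_l$ have positive probability, so $a_1>0$. For $\epsilon>0$, so do constant rules, so $a_0>0$.

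A slot is *pivotal* if flipping it flips the output. The *sensitivity* is the mean number of pivotal slots for uniform $s$:

$$\lambda(\epsilon)=\phi'(1)=K\,\mathbb P\Big(\Big|\sum_{l\ge2}w_ls_l-\beta W\Big|<|w_1|\Big).$$

**Lemma 1.**

(a) $\lambda(0)>1$, and $\lambda(\epsilon)\to0$ as $\epsilon\to\infty$.

(b) If $I=\frac12$, then (H) holds for all $\epsilon$. There is $\epsilon_2\in(0,\infty)$ with $\lambda>1$ for $\epsilon<\epsilon_2$ and $\lambda<1$ for $\epsilon>\epsilon_2$.

(c) For the values $K=10$, $I=0.3$ of Bohr *et al.*, (H) holds for all sufficiently small and all sufficiently large $\epsilon$.

*Proof.* (a) An odd Boolean function has no Fourier weight at degree zero. So its sensitivity is at least 1, with equality only for dictators. At $\epsilon=0$ the rule is odd and, as $K\ge3$, not always a dictator. As $\epsilon\to\infty$ the rule is constant with probability tending to one.

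(b) Negating the weights negates the rule, so $M\equiv0$. Write $\lambda=\mathbb E\Lambda(|\beta|)$, where $\Lambda(b)$ is the sensitivity at $\beta=b$. The variables $Y_l=w_l(s_l-b)$ are independent and symmetric. With $R=\sum_{l\ge2}Y_l$,

$$\Lambda(b)=\frac K2\Big[\mathbb P\big(|R|<(b+1)|w_1|\big)\pm\mathbb P\big(|R|<|b-1||w_1|\big)\Big],$$

with the plus sign for $b<1$ and the minus sign for $b>1$.

For $b<1$ this equals $K\,\mathbb P(|R|<|Y_1|)$. That is the mean sensitivity of the odd function $s\mapsto\operatorname{sign}\sum|Y_l|s_l$, so $\Lambda\ge1$.

For $b>1$ put $r=(b-1)/(b+1)$. In law, $R/(b+1)$ is a sum of weights with coefficients $1$ or $r$, and $R/(b-1)$ has coefficients $1/r$ or $1$. Shifting a symmetric unimodal variable further from zero lowers its mass on a centred interval (Anderson, 1955). So the first probability is nonincreasing in $b$ and the second is nondecreasing.

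Thus $\Lambda-1$ changes sign once, from positive to negative, say at $b_0$. Suppose $\lambda(\epsilon)=1$ and $\epsilon'>\epsilon$. The likelihood ratio $L$ of $|\beta|$ under $\epsilon'$ and $\epsilon$ is strictly increasing, so $\lambda(\epsilon')-1=\mathbb E[(\Lambda-1)(L-L(b_0))]<0$. With (a), this proves the claim.

(c) At $\epsilon=0$ the output is an odd function of ten independent signs of mean $0.4m$. Majority maximizes the absolute mean of such a function. Its mean equals that of the majority of nine, whose slope is at most $9\binom84/2^8$. Hence (H) holds with $\kappa=63/64$. The coefficients of the odd polynomial $M$ are continuous in $\epsilon$ and vanish as $\epsilon\to\infty$. ∎

## 3 Limit-cycle comparison

In Sections 3.1 and 3.2 the neurons take values in any alphabet of $S\ge2$ letters, and the rules are independent with any common law. For example, two copies of (1) run side by side form such a network with $S=4$.

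A *run* of $k$ steps is a piece $x_0,\dots,x_k$ of a trajectory. The *train* of neuron $i$ is $(x_0(i),\dots,x_k(i))$. We use the following notation.

- $\mu$ is the empirical law of the $N$ trains. Its marginals $\mu^-$ and $\mu^+$ omit the last and the first letter, respectively.
- $\tau_t$ is the empirical law of the letters of $x_t$.
- For a law $\tau$ on letters or trains, $\Phi\tau$ is the output law of one random rule applied to $K$ independent samples from $\tau$.
- $H$ is entropy, $D$ is relative entropy, and $\|\cdot\|$ is the $\ell^1$ norm.

Call the wiring *regular* if the mean squared out-degree is at most $2K^2$, all but $\sqrt N$ input neighbourhoods of depth $\lfloor\ln\ln N\rfloor$ are trees, and all but $N^{3/2}$ pairs of these neighbourhoods are disjoint. By the Chebyshev and Markov inequalities, the wiring is regular w.h.p. An event holds *reliably* if the probability that it fails while the wiring is regular is $O(e^{-\sqrt N})$.

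### 3.1 Counting runs

**Lemma 2.** The following hold reliably.

(a) For all $k\le\frac12\log_SN$ and all $\mu$, the number of runs with law $\mu$ is at most
$$\exp\Big\{N\big[H_\mu(\sigma_0\mid\sigma_1,\dots,\sigma_k)-D(\mu^+\|\Phi\mu^-)\big]+N^{3/4}\Big\}.$$

(b) Fix $k$ and $\vartheta\in(0,1)$. For every $k$-step run and every set $E$ with $(\mu^-)^{\otimes K}(E)\le\vartheta$, the fraction of neurons whose $K$ input trains lie in $E$ is at most $\ln(4S)/\ln(1/\vartheta)$.

*Proof.* (a) At most $e^{NH(\mu)}$ arrays have law $\mu$. By independence of the neurons, each is a run with probability $\exp\{-N[H(\mu^+)+D(\mu^+\|\Phi\mu^-)]\}$. Apply Markov's inequality and sum over the $e^{O(\sqrt N\ln N)}$ choices of $k$ and $\mu$.

(b) Fix $\mu$ and $E$. Give a run the weight $1/\vartheta$ for each neuron with inputs in $E$. The expected weight contributed by an array is $\prod_ig(x_1(i),\dots,x_k(i))$, for a single function $g\ge0$ of total mass at most 2. The sum over arrays is at most $(2S)^N$. So, except with probability $2^{-N}$, no run with law $\mu$ has weight above $(4S)^N$. There are only polynomially many pairs $(\mu,E)$. ∎

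### 3.2 Comparison with the mean field

A *profile* $p$ assigns a law $p_i$ on letters to each neuron. Put $\bar p=N^{-1}\sum p_i$ and $\|p-p'\|=N^{-1}\sum\|p_i-p_i'\|$. Let $(Tp)_i$ be the output law of $f_i$ on independent inputs with laws $p_{j_{il}}$. For regular wiring, Cauchy–Schwarz gives

$$\|Tp-Tp'\|\le2K\|p-p'\|^{1/2}.\tag2$$

Given profiles $p^0,\dots,p^k$, choose $i$ uniformly and then $\sigma_s\sim p_i^s$ independently. Define
$$J(p^0,\dots,p^k)=H(\sigma_0\mid\sigma_1,\dots,\sigma_k)-H(\sigma_0\mid i).$$
This is bounded and uniformly continuous in the profiles, uniformly in $N$.

**Lemma 3.** Fix $k\ge1$. Reliably, every profile satisfies
$$\tfrac12\|\overline{Tp}-\Phi\bar p\|^2\le J(p,Tp,\dots,T^kp)+o(1).$$

*Proof.* Draw the $x_0(i)\sim p_i$ independently. If the neighbourhood of $i$ is a tree, the letters $x_s(i)$, $s\le k$, depend on disjoint parts of $x_0$. They are then independent, with laws $(T^sp)_i$. Neurons with disjoint neighbourhoods have independent trains.

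By Chebyshev's inequality, with probability at least $\frac12$ two things happen. The run has law within $o(1)$ of that of $(\sigma_0,\dots,\sigma_k)$, and $x_0$ has probability at most $e^{-NH(\sigma_0|i)+o(N)}$. Hence at least $e^{NH(\sigma_0|i)-o(N)}$ runs have nearly this law, uniformly in $p$. Compare with Lemma 2(a), using Pinsker's inequality on the time-1 marginal. ∎

**Proposition 4.** For every $\eta>0$ and every fixed $n\ge n_0(\eta,K,S)$, reliably all $n$-step runs satisfy
$$\frac1n\sum_{t<n}\|\tau_{t+1}-\Phi\tau_t\|\le\eta .$$

*Proof.* Let $t$ be uniform on $\mathbb Z/n$. For a partition $\mathcal Q$ of the times, put $h(\mathcal Q)=N^{-1}\sum_iH(x_t(i)\mid\mathcal Q)\in[0,\ln S]$. For each $r$ choose $k=k(r)$ with $rS\ln(k+2)\le\eta(k+1)$. A small $\delta=\delta(r)$ is fixed in Step 2.

*Step 1: two partitions.* Start with a partition $\mathcal P$, of bounded size $r$, on whose cells $\tau_t$ varies by at most $\eta$. Set $\mathcal Q=\mathcal P$. While joining $\mathcal Q$ with some partition of at most $|\mathcal Q|S^K$ cells lowers $h$ by more than $\delta(r)$, perform that join. This stops within $(\ln S)/\delta(r)$ rounds.

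If now $h(\mathcal P)-h(\mathcal Q)>\eta$, restart with $\mathcal Q$ as the new $\mathcal P$. There are at most $(\ln S)/\eta$ restarts. So we end with $h(\mathcal P)-h(\mathcal Q)\le\eta$, and with $r$ bounded independently of $n$, $N$ and the run.

Let $p_i(t)$ be the law of $x_t(i)$ given the $\mathcal Q$-cell of $t$. Then $\|\tau_t-\bar p(t)\|\le\eta$.

*Step 2: the profile follows $T$.* Let $\mathcal Q'$ record the $\mathcal Q$-cells of both $t$ and $t+1$. For neurons $j_1,\dots,j_K$ put
$$\Delta=\mathbb E_t\,D\Big(\text{law of }(x_t(j_l))_{l\le K}\text{ given }\mathcal Q'\ \Big\|\ \bigotimes_lp_{j_l}(t)\Big).$$
By the chain rule, $\Delta=\sum_l\big[H(x_t(j_l)\mid\mathcal Q)-H(x_t(j_l)\mid\mathcal Q',x_t(j_1),\dots,x_t(j_{l-1}))\big]$. The stopping rule shows that $\Delta$ has mean at most $K\delta$ for independent uniform $j_l$.

Now $\Delta$ depends only on the $K$ trains. By Lemma 2(b) with $\vartheta=K\sqrt\delta$, the inputs of all but a fraction $O(1/\ln(1/\delta))$ of the neurons have $\Delta\le\sqrt\delta$.

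For these neurons, Pinsker's inequality puts the law of $x_{t+1}(i)$ given $\mathcal Q'$ within $O(\delta^{1/4}+1/n)$ of $(Tp(t))_i$, on average over $t$. The term $1/n$ comes from $t=n-1$. By the stopping rule again, the same law is within $\sqrt{2\delta}$ of $p_i(t+1)$, on average over $t$ and $i$.

So $\mathbb E_t\|p(t+1)-Tp(t)\|$ is as small as we wish once $\delta$ is small and $n$ is large. By (2), the same holds for $\mathbb E_t\|p(t+s)-T^sp(t)\|$ with $s\le k$. We choose $\delta(r)$, and then $n_0$, so that these means are at most $\eta$ and
$$\mathbb E_tJ(p(t),\dots,T^kp(t))\le\mathbb E_tJ(p(t),\dots,p(t+k))+\eta .$$

*Step 3: $J$ is small.* Draw $i$ uniformly and then $\sigma_s\sim p_i(s)$ independently. Describe $(\sigma_t,\dots,\sigma_{t+k})$ by its letter counts in each cell of $\mathcal P$, followed by the arrangement. There are at most $(k+2)^{rS}$ choices of counts.

Let $q_i(s)$ be the law of $x_s(i)$ given $\mathcal P$. All arrangements with given counts have the same probability under $\bigotimes_sq_i(s)$, so their number is at most its reciprocal. Averaging the logarithm gives
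$$\mathbb E_tH(\sigma_t,\dots,\sigma_{t+k})\le rS\ln(k+2)+(k+1)h(\mathcal P).$$
By the chain rule and shift invariance, the left side is at least $(k+1)\mathbb E_tH(\sigma_t\mid\sigma_{t+1},\dots,\sigma_{t+k})$. Also $\mathbb E_tH(\sigma_t\mid i)=h(\mathcal Q)$. Hence $\mathbb E_tJ(p(t),\dots,p(t+k))\le2\eta$.

Lemma 3 now gives $\mathbb E_t\|\bar p(t+1)-\Phi\bar p(t)\|=O(\sqrt\eta)$. Since $\Phi$ is $K$-Lipschitz, the same bound holds for $\tau_t$. Rename $\eta$. ∎

We return to the network (1).

**Corollary 5.** Assume $\epsilon>0$, (H) and $\lambda\le1$. For each $\delta>0$ there is $n$ such that, reliably, any two $n$-step runs differ in at most $\delta N$ neurons at all but a fraction $\delta$ of the times.

*Proof.* Apply Proposition 4 to the two runs side by side. As $\eta\to0$ and $n\to\infty$, every limit of the time distribution of $\tau_t$ is $\Phi$-invariant. Under such a law, (H) gives $\mathbb E|m|\le\kappa\mathbb E|m|$ for each copy's mean $m$, so both means vanish. The overlap $q$ then satisfies $\mathbb E\phi(q)=\mathbb Eq$.

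But $\phi(q)>q$ on $[-1,1)$. On $[0,1)$ this follows from convexity, $\phi(0)>0$ and $\phi'(1)\le1$. For $q<0$ use $\phi(q)\ge a_0+(1-a_0)q$. Hence $q=1$ almost surely, and compactness gives the claim. ∎

### 3.3 Runs close to a fixed point

Let $d_t$ be the fraction of neurons that flip between times $t$ and $t+1$. Put $\psi(d)=\frac12[1-\phi(1-2d)]$. Then $a_1d\le\psi(d)\le\lambda d$ and $\psi'(0)=\lambda$, and $\psi$ increases on $[0,\frac12]$.

**Lemma 6.** Assume (H). For each $\zeta>0$ there is $\delta>0$ such that, reliably, every run of $k_2=\lfloor\frac12\log_2N\rfloor$ steps with $d_0\le\delta$ satisfies $|d_{t+1}-\psi(d_t)|\le\zeta$ throughout.

*Proof.* For such a run, $H_\mu(\sigma_0\mid\sigma_1)$ is at most the binary entropy of $\delta$. Lemma 2(a) and Pinsker's inequality give $\|\mu^+-\Phi\mu^-\|\le\zeta'$, where $\zeta'\to0$ with $\delta$.

The means $m_t$ of the states therefore obey $|m_{t+1}|\le\kappa|m_t|+\zeta'$. Since $|m_1-m_0|\le2\delta$, all $m_t$ are $O(\zeta'+\delta)$. The marginals at two consecutive times now give the claim. ∎

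Lemma 6 cannot resolve activity on $o(N)$ neurons. The next lemma does.

Call a run *$u_0$-active* if at least $u_0$ neurons still change after its end. A *pacemaker* of length $\ell$ consists of a loop of $\ell$ neurons and at most $(K-1)\ell$ *side neurons* with the constant rule $+1$. When the side neurons are at $+1$, each loop neuron copies or inverts its predecessor, and the number of inversions is odd.

In a network with a pacemaker, the remaining *ordinary* neurons are independent as before, and we consider only states with the side neurons at $+1$. Loop neurons then satisfy $x_{t+\ell}(i)=-x_t(i)$, so every run is $\ell$-active.

**Lemma 7.** Assume (H) and $\lambda\ne1$. There are $\delta_1,c,C>0$ such that, for $1\le u_0\le cN$, the following holds with probability at least $1-Ce^{-cu_0}$. Every $u_0$-active run of $k_1=2^{u_0}+\lceil C\ln N\rceil$ steps has a step with $d_t\ge\delta_1$.

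If $\lambda>1$, the same holds with $u_0=\ell$ in a network with a pacemaker of fixed length $\ell$. Only $\delta_1$ then depends on $\ell$.

*Proof.* Let $\gamma$ be a small constant and $k_0=\lceil\gamma^{-1}\ln N\rceil$. Constants $C$ in Steps 1 and 2 depend on neither $\gamma$ nor $\ell$. Without a pacemaker, put $\ell=0$.

*Step 1: records.* Consider a run of $k\ge\max(2,\ell+1)$ steps. Let $A$ and $B$ be the sets of neurons that are non-constant on $x_0,\dots,x_{k-1}$ and on $x_1,\dots,x_k$, respectively. Put $U=A\cup B$, $u=|U|$ and $\rho=|U\setminus B|$. Let $z$ list the constant values outside $U$. The *record* of the run is $(A,B,z)$. The pacemaker loop lies in $A\cap B$.

Let $n_i$ count the slots of $i$ that point into $U$. We ignore all slots of side neurons, and all but the loop slot of loop neurons. For an ordinary neuron $i$, the record imposes these conditions, with $z$ substituted in the slots that point outside $U$.

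- If $i\in B$, then $n_i\ge1$. If $n_i=1$, that slot is pivotal.
- If $i\notin U$ and $n_i=0$, the output is $z_i$.
- If $i\notin U$, $n_i=1$ and that slot points into $A$, the output is $z_i$ for both values of the slot.

Form a multigraph on $U$. Each $i\in U$ is joined to its $n_i$ inputs in $U$. For each $i\notin U$, its inputs in $U$ are joined to one another by a path of $(n_i-1)_+$ edges. Let $\xi\ge0$ be the number of edges minus $|B|$.

Put $\alpha=u/N$ and $\theta=\gamma/\alpha$. Call a record *slow* if the conditions above hold and
$$u\le\gamma N,\qquad|U\setminus A|\le\gamma u,\qquad\rho\le\gamma u,\qquad\theta^{\xi-\rho}\ge e^{-\gamma u}.$$

*Step 2: slow records are rare.* Fix $(A,B,z)$ obeying the first three inequalities, and let $m$ be the mean of $z$. The expectation of $\theta^\xi$, restricted to the conditions above, factorizes over neurons. Pacemaker neurons contribute 1.

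Since $\sum_{n\ge2}\binom Kn\alpha^n\theta^{n-1}\le2^K\alpha\gamma$, an ordinary $i\in B$ contributes at most $\alpha\lambda\,e^{C(|m|+\gamma)}$. A neuron in $U\setminus B$ contributes at most $(1+\gamma)^K$.

For an ordinary $i\notin U$, put $P_i=\frac12(1+z_iM(m))\ge\frac12(1-\kappa)$. Consider independent inputs of mean $m$. The probability that the output is $z_i$ for both values of slot $l$ is at most $P_i-\frac12(1-|m|)\,\mathbb P(l\text{ pivotal})$. The cases $n_i\ge2$, and a slot pointing into $U\setminus A$, add at most $C\alpha\gamma$. So $i$ contributes at most
$$P_i-\tfrac12\alpha\lambda+C\alpha(|m|+\gamma)\le P_i\,e^{-\alpha\lambda+C'\alpha(|m|+\gamma)}.$$

The whole product is therefore at most
$$(\alpha\lambda)^{|B|-\ell}\,e^{-\lambda u+Cu(|m|+\gamma)}\prod P_i .$$

Next sum over $z$. For given $m$, the sum of $\prod P_i$ is the probability that at least $N/2$ independent signs of mean $M(m)$ have a prescribed average $m+O(\alpha)$. By Stirling's formula and (H), this is at most $CN^{-1/2}e^{-cNm^2+C\gamma u}$. Multiplying by $e^{Cu|m|}$ and summing over $m$ gives at most $Ce^{C\gamma u}$.

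Now sum over the sets, for given sizes. The choice of $B$ gives
$$\binom N{|B|-\ell}(\alpha\lambda)^{|B|-\ell}\le\frac{(\lambda u)^{|B|-\ell}}{(|B|-\ell)!}\le\lambda^ue^{u+C\gamma u}.$$
The choice of $U\setminus B$, together with the factor $\theta^{-\rho}$, gives
$$\binom N\rho\theta^{-\rho}\le\Big(\frac{eu}{\gamma\rho}\Big)^\rho\le(e/\gamma^2)^{\gamma u}.$$
There are at most $(e/\gamma)^{\gamma u}$ choices of $U\setminus A$.

By Markov's inequality, the expected number of slow records of size $u$ is at most
$$Cu^2\exp\big\{-u\,[\lambda-1-\ln\lambda-C\gamma\ln(1/\gamma)]\big\}.$$
Since $\lambda\ne1$, we have $\lambda-1-\ln\lambda>0$. Fix $\gamma$ so small that the bracket is positive. Then, with probability at least $1-Ce^{-cu_0}$, no slow record has $u\ge u_0$. Assume this from now on.

*Step 3: the smallest active run.* Let $v(k)$ be the minimum of $u$ over all $u_0$-active runs of $k$ steps, with $v(k)=\infty$ if there are none. Dropping the first or the last step preserves activity, so $v$ is nondecreasing. For $k\ge2^{u_0}$ we have $v(k)\ge u_0$. Otherwise a state repeats, and no new neuron ever changes.

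Take $k>\max(k_0,2^{u_0})$ with $v(k)\le\gamma N$, and a run attaining the minimum. We claim that every component of its multigraph contains a neuron that flips in the last step.

If some component does not, freeze it at its final values for the whole run. A neuron in the component, or with an input in it, then has constant value and constant inputs. These agree with the last step of the original run, so its rule is obeyed. All other neurons are unaffected. We obtain a run with the same final state and smaller $u$, a contradiction.

Trace a last-step flip backwards through flipping inputs. This gives a walk on $k$ vertices of the component, counted with repetition. So the component contains a cycle or has at least $k$ vertices. Hence at most $u/k_0$ components are trees, and the multigraph has at least $u-u/k_0$ edges. Thus $\xi-\rho\ge-u/k_0$ and $\theta^{\xi-\rho}\ge N^{-u/k_0}\ge e^{-\gamma u}$.

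The record is not slow, so $\min(|A|,|B|)<(1-\gamma)u$. Dropping one step gives $v(k-1)<(1-\gamma)v(k)$. Since $(1-\gamma)^{k_0}\le1/N$, we conclude that $v(2^{u_0}+2k_0)>\gamma N$.

*Step 4: a large step.* Put $\delta_1=\min\{\gamma^2/2,\ \gamma/(2\ell+4)\}$. Suppose an active run of that length has $d_t<\delta_1$ throughout. Each step adds fewer than $\delta_1N$ neurons to $U$. So some initial segment, with more than $\ell+1$ steps, has $\gamma N/2\le u\le\gamma N$.

For this segment, $|U\setminus A|$ and $\rho$ are below $\delta_1N\le\gamma u$. Also $\theta\le2$, so $\theta^{\xi-\rho}\ge2^{-\rho}\ge e^{-\gamma u}$. Its record is slow, a contradiction. ∎

## 4 The performance of the network

### 4.1 Eligibility as a function of noise strength

**Theorem 1.** Fix $\epsilon>0$ and assume (H). There are $c,C,e_0>0$ such that, for each fixed $u$, the following hold with probability at least $1-Ce^{-cu}-o(1)$.

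(a) If $\lambda<1$, then from every initial state fewer than $u$ neurons change after time $C\ln N$.

(b) If $\lambda>1$, then every limit-cycle on which at least $u$ neurons change has $e(\Gamma)\ge e_0$.

If $\lambda=1$, then $\max_\Gamma e(\Gamma)\to0$ in probability.

*Proof.* (a) Take $\delta_1$ from Lemma 7. Take $\delta<\delta_1$ from Lemma 6 with $\zeta=(1-\lambda)\delta_1$. Since $\psi(d)\le\lambda d$, a step with $d_t\le\delta$ is followed by $k_2-1$ steps with $d_t<\delta_1$.

Apply Corollary 5 to a run and its shift by one step. It shows that every $n$ consecutive steps include one with $d_t\le\delta$, where $n$ is a constant. So, reliably, every trajectory has $d_t<\delta_1$ for all $t\ge n$. By Lemma 7, the run from time $n$ to time $n+k_1$ is not $u$-active. This proves (a).

The argument works for all $u\le cN$. Let $u_{\max}$ be the largest number of neurons that change on any limit-cycle. Summing the tail bounds gives
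$$\mathbb E[u_{\max};\ \text{regular wiring}]\le C.\tag3$$

(b) Shrink $\delta_1$ so that $\zeta=\min_{d\ge\delta_1}\psi(d)-\delta_1$ is positive. This is possible because $\psi'(0)>1$, $\psi$ increases on $[0,\frac12]$, and $\psi(d)\ge a_1d$. Take $\delta<\delta_1$ from Lemma 6. Call a step *high* if $d_t\ge\delta_1$ and *low* if $d_t\le\delta$.

By Lemma 7, every $k_1$ consecutive steps on the cycle include a high step. Either none of the preceding $\lfloor k_2/2\rfloor$ steps is low, or one is. In the second case, Lemma 6 applied from that low step shows that the high step begins at least $k_2/2-1$ consecutive high steps.

So every $k_1+2k_2$ consecutive steps include at least $k_2/3$ that are not low. Both $k_1$ and $k_2$ are of order $\ln N$. Hence the mean of $d_t$ over the cycle is at least a constant independent of $u$.

Finally, neuron $i$ flips in at most a fraction $2\min(A_i,1-A_i)\le-4A_i\ln A_i$ of the steps. So $e(\Gamma)$ is at least a quarter of the mean of $d_t$.

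For $\lambda=1$, average Corollary 5 over all pairs of starting points on $\Gamma$. This gives $N^{-1}\sum A_i(1-A_i)\le\delta$. Now use $-A\ln A\le\sqrt{A(1-A)}$. ∎

### 4.2 Diversity

Part of the diversity comes from the initial state alone. For a given net, let $\mathcal B=H(\Gamma\mid\beta)$ be this part; it vanishes if the initial state is fixed. The part due to the noise is the mutual information $\mathcal D-\mathcal B$ between $\Gamma$ and $\beta$. The next theorem does not need (H).

**Theorem 2.** There are $c,C>0$ such that, for large $N$ and all $0<\epsilon\le1$,
$$cN\epsilon\le\mathbb E(\mathcal D-\mathcal B)\le CN\epsilon .$$
If also $N\epsilon\to\infty$, then w.h.p. the cycle reached in a trial has $P(\Gamma)\le e^{-cN\epsilon}$.

For any fixed $\epsilon>0$, w.h.p. every rate vector $(A_i)$, and hence every cycle, has probability at most $e^{-c(\epsilon)N}$.

*Proof.* The cycle depends on $\beta$ only through the rules. So $\mathcal D-\mathcal B$ is at most the sum of the entropies of the entries $f_i(s)$, given $w$. Put $X=\sum_lw_{il}s_l$. Since $|W_i|\le K$, that entry has entropy at most $Ce^{-X^2/(4K^2\epsilon^2)}$. The density of $X$ is at most 1, so the mean entropy is $O(\epsilon)$. This proves the upper bound.

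For the lower bound, let $Q(\Gamma)\ge P(\Gamma)$ be the probability, given $w$, that $\Gamma$ is a cycle for freshly drawn thresholds $\beta'$. Conditioning on $\Gamma$ confines $\beta$ to a set of probability $Q(\Gamma)$. Hence
$$\mathbb E(\mathcal D-\mathcal B)\ge\mathbb E\ln(1/Q(\Gamma)).$$

Let $f^\circ(s)=s_1$ and $s^\circ=(+,-,\dots,-)$. For positive weights put $r=(w_1-w_2-\dots-w_K)/W$. The rule is $f^\circ$ if $|\beta|<r$, and the fresh rule $f'$ has $f'(s^\circ)=-1$ if $\beta'>r$.

The density of $r$ is bounded below on $[0,\frac12]$. So $\mathbb P(f=f^\circ)\ge c$. Restricting to $r\in[\epsilon/4,\epsilon/2]$ also gives
$$\mathbb P\big(f=f^\circ,\ f'(s^\circ)=-1\big)\ge c\epsilon.\tag4$$

Choose the state of $\Gamma$ at which the set $G$ of neurons with rule $f^\circ$ and input pattern $s^\circ$ is largest. We claim that $|G|\ge cN$ reliably, for all cycles.

To see this, enlarge the alphabet by a flag marking that a neuron has rule $f^\circ$ and has just received $s^\circ$. Negating the weights negates the rule and changes their density by a bounded factor, so $|M|\le1-c$. Proposition 4 supplies two consecutive steps with small error. After the first, the mean state is bounded away from $\pm1$. After the second, a positive fraction of the neurons is flagged. This proves the claim.

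Put $\pi_i=\mathbb P(f_i'(s^\circ)=-1\mid w)$, so that $Q(\Gamma)\le\prod_{i\in G}(1-\pi_i)$. Condition on the wiring, the rules and the initial state. These determine $\Gamma$ and $G$, and leave the weights of different neurons independent. By (4), each $\pi_i$ with $i\in G$ has conditional mean at least $c\epsilon$. So $Q(\Gamma)$ has conditional mean at most $e^{-c\epsilon|G|}$. The Jensen and Markov inequalities give the lower bound and the claim about $P(\Gamma)$.

Finally, fix $\epsilon$. Given $w$, neuron $i$ has each of the two constant rules with probability at least $b_i=\mathbb P(\beta_iW_i>K\mid w)$. A prescribed $A_i$ excludes at least one of these rules. So any rate vector has probability at most $\prod(1-b_i)$, and the law of large numbers applies. ∎

### 4.3 Volatility

**Theorem 3.** Fix $\epsilon>0$ and assume (H).

(a) If $\lambda>1$, then for every $\eta>0$ there is $c>0$ such that, for large $N$, the net satisfies $cN\le\mathcal V\le CN$ with probability at least $1-\eta$.

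(b) If $\lambda<1$, then $\mathcal V$ is bounded in probability. If $\lambda=1$, then $\mathcal V/N\to0$ in probability.

Suppose instead that $\epsilon\to0$ with $N$, and that (H) holds at $\epsilon=0$.

(c) Then $\mathbb E\mathcal V\le\mathbb E\mathcal B+CN\epsilon$. If $N\epsilon\to\infty$, then also $\mathbb E\mathcal V\ge cN\epsilon$.

*Proof.* For a given net each neuron has at most $2^K+1$ possible rules. So at most $e^{C_1N}$ cycles can occur, with $C_1=\ln(2^{K+1}+2)$. Separating those with $P(\Gamma)<e^{-2C_1N}$ gives
$$\mathcal V\le2C_1N\sum_\Gamma e(\Gamma)P(\Gamma)+o(1).$$
This proves the upper bound in (a). Since $e(\Gamma)\le u_{\max}/N$, it also proves (b), by (3) and Theorem 1.

For the lower bound in (a), let $\mathcal G$ be the event that every $k_1$-step run on every limit-cycle has a step with $d_t\ge\delta_1$. Here $k_1$ and $\delta_1$ are those of Lemma 7 for a pacemaker of length $\ell$. On $\mathcal G$ and the reliable event of Lemma 6, the proof of Theorem 1(b) gives $e(\Gamma)\ge e_\ell>0$ for all cycles. By the last part of Theorem 2, it suffices to bound $\mathbb P(\mathcal G\mid w)$ below for most nets.

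Let $Y$ count the directed loops of length $\ell$ whose weights have negative product, and whose other $(K-1)\ell$ inputs are distinct and off the loop. Disjoint loops occur independently, and distinct overlapping loops contribute $O(1/N)$ to the second moment. So the mean and variance of $Y$ both tend to
$$y_\ell=\frac{K^\ell\,[1-(1-2I)^\ell]}{2\ell},$$
which tends to infinity with $\ell$.

Condition the net to contain such a loop in a uniformly chosen position. The resulting law has density $Y/\mathbb EY$, so it is within $y_\ell^{-1/2}+o(1)$ of the original law in total variation.

Let $E$ be the event that the thresholds turn this loop into a pacemaker in the following way. Each of its other inputs $j$ has $\beta_jW_j<-K$. For each loop neuron, $\beta_iW_i$ differs from the sum of its off-loop weights by less than the modulus of its loop weight.

The probability of $E$, given the net and the loop, is a positive function of finitely many weights, whose law does not depend on $N$. It exceeds some $p_\ell>0$ except with probability $1/\ell$.

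Now draw $\beta$ conditioned on $E$. The ordinary neurons keep their original independent laws, so by Lemma 7, $\mathcal G$ fails with probability at most $Ce^{-c\ell}$. By Markov's inequality, $\mathbb P(\mathcal G\mid w)\ge p_\ell/2$ for all nets outside a set of probability
$$2Ce^{-c\ell}+1/\ell+y_\ell^{-1/2}+o(1).$$
Choosing $\ell$ large proves (a).

The upper bound in (c) follows from $\mathcal V\le\mathcal D$ and Theorem 2. For the lower bound, note that $M$ and $\phi$ converge as $\epsilon\to0$, and $\lambda(0)>1$. So the constants in Lemmas 6 and 7 are uniform.

Let $Y$ now count the loops of $\ell$ neurons whose rules are dictators on the loop slot, with an odd number of inversions. These are pacemakers without side neurons. For fixed $\ell$, $\mathbb EY$ is bounded below and $\mathbb EY^2$ is bounded above.

For large $\ell$, Lemma 7 gives $\mathbb E[Y\mathbf 1_{\mathcal G}]\ge\frac12\mathbb EY$. By Cauchy–Schwarz, $\mathbb P(\mathcal G)\ge(\mathbb EY)^2/(4\mathbb EY^2)\ge c$. Since $\mathbb E\mathcal V=\mathbb E[e(\Gamma)\ln(1/P(\Gamma))]$, Theorem 2 completes the proof. ∎

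The proofs of (a) and (b) also apply if cycles are identified by their rate vectors, the fingerprints used by Bohr *et al.*

For $I=\frac12$ and any $K\ge3$, Lemma 1 removes every hypothesis. With a fixed initial state there are three regimes.

- **Stable regime**, $\epsilon\ll1/N$: the mean diversity and mean volatility tend to zero.
- **Volatile regime**, $1/N\ll\epsilon$ with $\epsilon$ bounded away from $\epsilon_2$ below it: the mean volatility is of order $N\epsilon$.
- **Frozen regime**, fixed $\epsilon>\epsilon_2$: the diversity is of order $N$, but the volatility is bounded.

## 5 Conclusions and Summary

### 5.1 Comparison with other work

The window was found numerically by Bohr *et al.* (1997), and by McGuire *et al.* (2002) for symmetric weights. Our results confirm it and give its size dependence. They also correct one point: for fixed $K$, the lower edge moves to zero like $1/N$.

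The criterion $\lambda=1$ comes from the annealed approximation of Derrida & Pomeau (1986), which Kürten (1988) applied to threshold networks. Lynch (2002), Schober & Bossert (2007) and Seshadhri *et al.* (2011) proved versions of it for random initial states, using the tree-like neighbourhoods seen in $O(\ln N)$ steps. Chatterjee & Durrett (2011) proved long persistence of activity in a stochastic substitute for the dynamics. Theorem 1 concerns the deterministic network, all initial states and all times. It holds on both sides of $\lambda=1$ and resolves activity down to a bounded number of neurons.

Several of our tools adapt earlier ideas.

- Samuelsson & Troein (2003) counted cycles by the frequencies of their trains, as in Lemma 2(a).
- Marcus, Turner, Bunin & Derrida (2026) studied moments of the number of fixed points. The weight $(\lambda e^{1-\lambda})^u$ of Lemma 7 appears in their count of nearby pairs. They also describe how inverting loops exclude fixed points.
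- The two partitions in Proposition 4 follow the strong regularity lemma (Alon *et al.*, 2000) in the entropy form of Tao (2006).
- Decomposing a measure on a random graph into near-product states is due to Bapst & Coja-Oghlan (2016) and Coja-Oghlan & Perkins (2017).
- Lemma 3 is in the spirit of the entropy inequalities of Backhausz & Szegedy (2018).

### 5.2 Open questions

For $K=10$ and $I=0.3$ we have verified (H) only for small and for large $\epsilon$. This proves that the window exists for those values, but locating its upper edge requires (H) in between.

In the volatile regime we show that a positive fraction of trials ends in an eligible cycle. We do not show that almost all do, and so we do not obtain the limit of $\mathcal V/N$. We also prove nothing about the exponential growth of periods reported by Bohr *et al.*, and we do not estimate $\mathcal B$ for random initial states.

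### 5.3 Summary

Threshold noise gives an RSANN diversity of order $N\epsilon$, and so access to exponentially many limit-cycles. Under (H), the sensitivity decides whether these cycles are active. For balanced networks the volatile window is $1/N\ll\epsilon<\epsilon_2$, where $\epsilon_2$ is the unique root of $\lambda(\epsilon)=1$. Across $\epsilon_2$ the volatility falls from order $N$ to a bounded value.

## References

Alon, N., Fischer, E., Krivelevich, M. & Szegedy, M. (2000). Efficient testing of large graphs. *Combinatorica* 20, 451.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6, 170.

Backhausz, Á. & Szegedy, B. (2018). On large-girth regular graphs and random processes on trees. *Random Structures & Algorithms* 53, 389.

Bapst, V. & Coja-Oghlan, A. (2016). Harnessing the Bethe free energy. arXiv:1504.03975.

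Bohr, H., McGuire, P., Pershing, C. & Rafelski, J. (1997). Threshold noise as a source of volatility in random synchronous asymmetric neural networks. arXiv:cond-mat/9712132.

Chatterjee, S. & Durrett, R. (2011). Persistence of activity in threshold contact processes, an "annealed approximation" of random Boolean networks. arXiv:0911.5339.

Coja-Oghlan, A. & Perkins, W. (2017). Bethe states of random factor graphs. arXiv:1709.03827.

Derrida, B. & Pomeau, Y. (1986). Random networks of automata: a simple annealed approximation. *Europhys. Lett.* 1, 45.

Kürten, K. E. (1988). Critical phenomena in model neural networks. *Phys. Lett. A* 129, 157.

Lynch, J. F. (2002). Critical points for random Boolean networks. *Physica D* 172, 49.

Marcus, S., Turner, A. M., Bunin, G. & Derrida, B. (2026). Fixed points of Boolean networks with sparse connections. arXiv:2603.01008.

McGuire, P. C., Bohr, H., Clark, J. W., Haschke, R., Pershing, C. L. & Rafelski, J. (2002). Threshold disorder as a source of diverse and complex behavior in random nets. arXiv:cond-mat/0202190.

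Samuelsson, B. & Troein, C. (2003). Superpolynomial growth in the number of attractors in Kauffman networks. *Phys. Rev. Lett.* 90, 098701.

Schober, S. & Bossert, M. (2007). Analysis of random Boolean networks using the average sensitivity. arXiv:0704.0197.

Seshadhri, C., Vorobeychik, Y., Mayo, J. R., Armstrong, R. C. & Ruthruff, J. R. (2011). Influence and dynamic behavior in random Boolean networks. *Phys. Rev. Lett.* 107, 108701.

Tao, T. (2006). Szemerédi's regularity lemma revisited. *Contrib. Discrete Math.* 1, 8.
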